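# Sharp Thresholds for the Exactness of Difference-of-Convex Sparsity Models on the Stiefel Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capped-$\ell_1$ penalty and the $\ell_1$-minus-largest-$k$-norm penalty are standard difference-of-convex (DC) substitutes for the $\ell_0$-norm. Jiang, Xu, Cai, and Liu proved that they are exact on the sphere for a finite parameter, and left other manifolds open. We settle the question for the Stiefel manifold of $n\times r$ orthonormal matrices. The DC models recover the global minimizers of their $\ell_0$ counterparts for every smooth objective if and only if $r\le5$. For the cardinality-constrained model, this statement assumes that the constraint is binding. Without that assumption, or for local minimizers, the threshold is $r\le2$, and there the penalty parameter can be taken independent of $n$. For $r\ge6$, equivalence fails for sparse principal component analysis on an open set of covariance matrices: the sparse optimum is not even a critical point of the DC models. We also give a condition on the data that restores exactness for every $r$.

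**Key words.** difference-of-convex optimization, exact penalty, Stiefel manifold, sparse principal component analysis, constraint qualification

## 1. Introduction

This paper concerns sparse optimization over the Stiefel manifold $\mathcal S^{n,r}=\{X\in\mathbb R^{n\times r}: X^\top X=I_r\}$, in the two forms

$$\min_{X\in\mathcal S^{n,r}} f(X)+\sigma\|X\|_0, \tag{1.1}$$

$$\min_{X\in\mathcal S^{n,r}} f(X)\quad\text{s.t.}\quad \|X\|_0\le k, \tag{1.2}$$

where $\sigma>0$ and $r\le k\le nr$. Their respective DC models are

$$\min_{X\in\mathcal S^{n,r}} f(X)+\sigma\Phi_\upsilon(X),\qquad \Phi_\upsilon(X)=\sum_{i,a}\min\{\upsilon|X_{ia}|,1\}, \tag{1.3}$$

$$\min_{X\in\mathcal S^{n,r}} f(X)+\gamma\Psi_k(X), \tag{1.4}$$

where $\Psi_k(X)$ is $\|X\|_1$ minus the sum of the $k$ largest $|X_{ia}|$. Jiang, Xu, Cai, and Liu [11] designed Riemannian algorithms for these models and proved that, for $r=1$ and a large finite parameter, they are equivalent to (1.1) and (1.2). They posed the extension beyond the sphere as an open question. Their experiments use $20\le r\le100$.

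We work under the following assumption, which every $C^2$ function satisfies.

**Assumption 1.1.** The function $f$ is $C^1$ near $\mathcal S^{n,r}$, and there are $G,L\ge0$ such that, for all $X,Y\in\mathcal S^{n,r}$,
$$\|\nabla f(X)\|\le G,\qquad f(Y)\le f(X)+\langle\nabla f(X),Y-X\rangle+\tfrac L2\|Y-X\|^2. \tag{1.5}$$

**Definition 1.2.** A DC model is *globally exact* if, for all sufficiently large $\upsilon$ (or $\gamma$), it has the same global minimizers as its sparse model. It is *locally exact* if, for all sufficiently large parameters, each of its local minimizers is a local minimizer of the sparse model. The budget $k$ is *binding* if every global minimizer of (1.2) has exactly $k$ nonzero entries.

### 1.1. Motivating examples

**Example 1.3.** Sparse principal component analysis (SPCA) corresponds to
$$f_\Sigma(X)=-\operatorname{tr}(X^\top\Sigma X),$$
where $\Sigma\succeq0$ is a covariance matrix and $r$ is the number of components. Exactness is what justifies solving (1.3) or (1.4) in place of the combinatorial problem.

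**Example 1.4.** The usual route to exactness is a Lipschitz error bound, and it is already closed at $r=2$. Normalize the orthogonal columns $e_1+te_3$ and $e_2+te_3-t^2e_1$. For small $t$, the resulting matrix has $\Psi_4\le t^2$. Two orthogonal vectors cannot share exactly one nonzero position, so its distance to the $4$-sparse points of the manifold is at least $|t|/2$.

### 1.2. Related works

*Exactness of DC models.* Euclidean equivalence results appear in [2, 9, 12]. Besides the sphere [11], an exact DC penalty is known for the K-means manifold with $k=n$, where each feasible matrix has one nonzero entry per row [15]. Error bounds and exact penalties for sign constraints on the Stiefel manifold are studied in [5, 10]. Penalty arguments that use smoothness of the objective in place of an error bound are classical for binary problems; see [13].

*Zero patterns of orthonormal matrices.* Curtis and Shader [8] introduced the strong inner product property, a transversality condition between the Stiefel manifold and a support subspace. The closest work to ours is by Chen and Huang [4], who study this intersection in order to accelerate proximal methods. They prove that it is clean for $r\le3$, show that this is not automatic for $r\ge4$, and give a sufficient condition in terms of rows with two or three nonzero entries. For $r\le3$, Theorem 3.5 below can be deduced from their result. Its new content is the singular range $r=4,5$. Our six-column construction is related to the non-radical ideals of orthogonal graph representations in [6]. The terms *flex* and *stress* are borrowed from rigidity theory [7].

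### 1.3. Our contributions

Table 1 summarizes the classification. "Yes" means for every $n$ and every $f$ satisfying Assumption 1.1. "No" means that, for each $r$ in the range, there are polynomial counterexamples for all large $n$.

**Table 1.** Exactness of the DC models on $\mathcal S^{n,r}$.

| Property | $r\le2$ | $3\le r\le5$ | $r\ge6$ |
|---|---|---|---|
| (1.3) globally exact | yes | yes | no |
| (1.4) globally exact, binding budget | yes | yes | no |
| (1.4) globally exact, any budget | yes | no | no |
| (1.3) or (1.4) locally exact | yes | no | no |

(i) *Exactness up to five columns.* We determine the local structure of all sparsity patterns with at most five columns (Proposition 3.3) and deduce global exactness (Theorem 3.5). For $r\le2$, the full equivalence of [11] holds with a dimension-free parameter (Theorem 3.1).

(ii) *Sharpness.* The full equivalence fails for every $r\ge3$ (Theorem 4.1). For every $r\ge6$, both models fail for SPCA on an open set of data, and so do other Lipschitz penalties such as SCAD and MCP (Theorem 4.3).

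(iii) *A sufficient condition for every $r$.* The SPCA models are exact, with an explicit parameter, when the leading eigenspace has the strong complement property and sparsity costs little variance (Theorem 5.1).

Section 2 collects preliminaries. Sections 3, 4, and 5 prove (i), (ii), and (iii), and Section 6 concludes.

## 2. Notation and preliminaries

Norms without subscripts are Euclidean or Frobenius. The columns of $X$ are $x_a\in\mathbb R^n$ and its rows are $x^i\in\mathbb R^r$. For a set $S$ of positions, $X_S$ is obtained by zeroing the entries outside $S$, and
$$\mathcal L_S=\{Y:Y=Y_S\},\qquad \mathcal M_S=\mathcal S^{n,r}\cap\mathcal L_S.$$

We treat the two DC models together. For (1.3), put $\lambda=\sigma\upsilon$ and let $T=T(X)$ be the set of positions with $|X_{ia}|\ge1/\upsilon$. For (1.4), put $\lambda=\gamma$ and let $T$ consist of the positions of $k$ entries of largest modulus. We call $X$ *tight* if $X_{T^c}=0$. Equivalently, $\Phi_\upsilon(X)=\|X\|_0$ for (1.3), and $\|X\|_0\le k$ for (1.4).

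**Lemma 2.1.** Let $X$ be a local minimizer of a DC model.

(i) $X$ is a local minimizer of $f(Y)+\lambda\|Y_{T^c}\|_1$ on $\mathcal S^{n,r}$.

(ii) If $X$ is tight, it is a local minimizer of the sparse model. If all global minimizers of the DC model are tight, the two models have the same optimal value and the same global minimizers.

*Proof.* We have $\Phi_\upsilon(Y)\le|T|+\upsilon\|Y_{T^c}\|_1$ and $\Psi_k(Y)\le\|Y_{T^c}\|_1$, with equality at $X$. This gives (i). Give infeasible points of (1.2) the value $+\infty$. Then the DC objective is at most the sparse objective, with equality exactly at tight points. This gives (ii). ∎

Let $X\in\mathcal S^{n,r}$ have support $S$, and let $S_i$ be the support of $x^i$. A pair $ab$ of distinct column indices *overlaps* if some $S_i$ contains both. Within $\mathcal L_S$, the set $\mathcal M_S$ is defined by the $r$ normalization equations and one orthogonality equation for each overlapping pair.

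A *flex* of $X$ is a matrix $D\in\mathcal L_S$ with $X^\top D+D^\top X=0$. A *stress* is a symmetric matrix $\Lambda$ that vanishes on nonoverlapping pairs and satisfies $(X\Lambda)_S=0$. Stresses are exactly the linear dependencies among the gradients of the defining equations. Every stress satisfies
$$\Lambda_{aa}=\langle x_a,X\Lambda e_a\rangle=0,$$
and each principal submatrix $\Lambda[S_i]$ has the nowhere-zero null vector $x^i$. The *graph* of a symmetric matrix has an edge $ab$ for each nonzero off-diagonal entry.

**Lemma 2.2.** Let $M$ be a symmetric $m\times m$ matrix with zero diagonal and a nowhere-zero null vector $x$.

(i) If $m\le3$, then $M=0$.

(ii) If $m=4$ and $M\ne0$, then either its graph is complete and its rank is $3$, or its graph is $K_{2,2}$ and its rank is $2$.

*Proof.* The matrix $p_{ab}=M_{ab}x_ax_b$ has zero row sums. For $m\le3$ this forces $p=0$. For $m=4$ it gives
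$$p_{12}=p_{34},\quad p_{13}=p_{24},\quad p_{14}=p_{23},\quad p_{12}+p_{13}+p_{14}=0.$$
If all three values are nonzero, so are the principal minors of order $3$. Otherwise exactly one vanishes, say $p_{12}$, and the block indexed by $\{1,2\}\times\{3,4\}$ has rank one. ∎

In particular, there is no nonzero stress when $r\le3$, in agreement with [4].

## 3. Equivalence between DC and sparse models for at most five columns

We first treat two columns by second-order optimality conditions. We then describe the singularities that arise with four or five columns and show that they do not obstruct global exactness.

### 3.1. At most two columns

**Theorem 3.1.** Let $r\le2$ and $\lambda>6(G+L)$, and assume $\upsilon\ge1$ in (1.3). Then every local minimizer of either DC model is tight. Hence both models are locally and globally exact.

*Proof.* Put $K=G+L$. Let $X$ be a local minimizer with support $S$, and suppose that $N=S\setminus T$ is nonempty. Let $W=\operatorname{sign}(X_N)$ and $H=\nabla f(X)+\lambda W$. By Lemma 2.1 and (1.5), $X$ locally minimizes
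$$\langle H,Y-X\rangle+\tfrac L2\|Y-X\|^2$$
on $\mathcal M_S$. The constraint gradients are independent. So there is a symmetric $\Lambda$, zero on nonoverlapping pairs, such that
$$H_S=(X\Lambda)_S,\qquad \langle\Lambda,D^\top D\rangle\le L\|D\|^2\quad\text{for every flex }D. \tag{3.1}$$
Let $\tau_a$ be the $\ell_1$-norm of column $a$ of $X_N$. The rows of $X$ have norm at most one, so
$$\Lambda_{aa}\ge\lambda\tau_a-G,\qquad \lambda\le G+|(X\Lambda)_{ia}|\le G+\|\Lambda e_a\|\quad\text{for }(i,a)\in N. \tag{3.2}$$
Let $O$ be the set of rows with two nonzero entries. Orthogonality gives $|O|\ne1$.

*Case $O=\emptyset$.* Here $\Lambda$ is diagonal. Take $(i,a)\in N$. Entries of modulus one belong to $T$, so column $a$ has a second nonzero entry and therefore supports a nonzero flex. Thus $-G\le\Lambda_{aa}\le L$, and $\lambda\le2K$, a contradiction.

*Case $|O|\ge3$.* Choose a unit vector $\xi$ supported on $O$ and orthogonal to both columns. Every $\xi w^\top$ is a flex, so $LI-\Lambda\succeq0$. The diagonal entries of $LI-\Lambda$ are at most $K$. Hence all entries of $\Lambda$ have modulus at most $K$, and $\lambda\le3K$, a contradiction.

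*Case $|O|=2$.* Write $x_1=pu_1+y_1$ and $x_2=qu_2+y_2$, where $u_1,u_2$ are orthonormal and supported on $O$, and $y_1,y_2$ vanish on $O$. We may assume $0<p\le q\le1$. Set
$$w=\sqrt{1-p^2}\,u_1-p\,y_1/\|y_1\|$$
if $p<1$, and $w=0$ otherwise. Both matrices $[\pm w+(p/q)u_2,\,-u_1]$ are flexes. Their first columns have squared norm in $[1,2]$, and the inner product of their two columns is $\mp\sqrt{1-p^2}$. By (3.1) and (3.2),
$$(\Lambda_{11}+G)+(\Lambda_{22}+G)+2|\Lambda_{12}|\sqrt{1-p^2}\le3K.$$
In particular, $|\Lambda_{aa}|\le3K$ and $\tau_1+\tau_2\le3K/\lambda<1/2$.

If $p^2\le3/4$, then $|\Lambda_{12}|\le3K$, and (3.2) gives $\lambda\le(1+3\sqrt2)K\le6K$. If $N$ has a position outside the rows $O$, then (3.2) gives $\lambda\le4K$.

In the remaining case, reorder the rows and change signs so that $u_1=(c,s)$ and $u_2=(-s,c)$ with $c\ge s>0$. The entries $pc$ and $qc$ exceed $1/2$, so $N$ contains only positions of the entries $ps$ and $-qs$. The flex $D=[pu_2,-qu_1]$ then satisfies $\langle W,D\rangle\ge pc>1/2$. Since $\langle H,D\rangle=0$ and $\|D\|\le\sqrt2$, we get $\lambda\le2\sqrt2\,G$, a final contradiction. ∎

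### 3.2. Sparsity patterns with at most five columns

**Lemma 3.2.** Let $r\le5$. Every nonzero stress of $X\in\mathcal S^{n,r}$ has the form $uv^\top+vu^\top$. The supports $P$ of $u$ and $Q$ of $v$ are disjoint and have at least two elements each. Every row meeting both $P$ and $Q$ is orthogonal to $u$ and $v$.

*Proof.* Replacing $X$ by $\operatorname{diag}(X,I_{5-r})$, we may assume $r=5$. Call row $i$ *active* if $S_i$ contains an edge of the stress $\Lambda$. By Lemma 2.2, an active row has at least four nonzero entries. If it has five, then $\Lambda x^i=0$. If it misses the index $c$, then $\Lambda x^i=z_ie_c$ for a scalar $z_i$. An edge $ab$ overlaps and $\sum_iX_{ia}X_{ib}=0$, so

$(*)$ every edge lies in the supports of two nonparallel active rows.

*Rank five is impossible.* Put $M=\Lambda^{-1}$. No row has full support, and an active row missing $c$ is parallel to $Me_c$. The kernel of its block $\Lambda[S_i]$ is one-dimensional, so the graph of this block is complete.

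By $(*)$, every edge lies in two distinct active supports. If two active supports miss $d$ and $e$, then all pairs other than $de$ are edges. An edge $ad$ lies in two active supports, and one of them contains $e$. So $de$ is an edge too.

Inactive rows therefore have at most one nonzero entry. Summing $x^i(x^i)^\top$ over the active rows gives
$$MD_1M=D_2,$$
where $D_1\succeq0$ and $D_2\succ0$ are diagonal. Thus $D_1\succ0$, and every four-element set is an active support. It follows that $J=MD_1$ has zero diagonal and no other zero entry. Since $J$ commutes with the diagonal matrix $J^2=D_2D_1$, we have $J^2=\theta I$ with $\theta>0$. But five eigenvalues $\pm\sqrt\theta$ cannot sum to $\operatorname{tr}J=0$.

*Rank four is impossible.* Let $w$ span the kernel, and let $R$ be its support. If an active row misses $c$, then $z_iw_c=w^\top\Lambda x^i=0$. When $z_i=0$, the row is parallel to $w$. So $w_c=0$ in either case, and every active support contains $R$.

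If $|R|=5$, all active rows are parallel to $w$, contrary to $(*)$. Hence $|R|\le4$, and no active row has full support. If $|R|=4$, all edges lie in $R$ and the rank is at most $3$.

If $|R|\le3$, each active block has the independent null vectors $x^i$ and $w$. Its graph is therefore $K_{2,2}$. Its kernel is spanned by two vectors whose supports are the two sides, so $R$ is one side. Thus every edge joins $R$ to its complement, and the two columns of $\Lambda$ indexed by $R$ are parallel. The rank is then $2$.

*Rank at most three.* Write $\Lambda$ as the Gram matrix of isotropic vectors $g_1,\dots,g_5$ spanning a nondegenerate quadratic space of dimension at most $3$. Such a space has no totally isotropic plane. So two nonzero vectors $g_a,g_b$ are orthogonal exactly when they are parallel. Partition the indices with $g_a\ne0$ into parallel classes. A row is active exactly when it meets two classes.

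For an active row, the span of $\{g_b:b\in S_i\}$ is a hyperbolic plane or the whole space, and hence is nondegenerate. The vector $\sum_bX_{ib}g_b$ lies in this span and is orthogonal to it, so it vanishes.

Fix a class $P$, and write $g_a=u_ag$ for $a\in P$, with $u$ supported on $P$. From $X^\top X=I$ we get, for $a\in P$,
$$u_ag=\sum_iX_{ia}\sum_bX_{ib}g_b=\sum_{i\text{ inactive}}X_{ia}\langle u,x^i\rangle g.$$
Hence $\|u\|^2=\sum_{i\text{ inactive}}\langle u,x^i\rangle^2$. Since $\|Xu\|=\|u\|$, every active row is orthogonal to $u$. Some active row meets $P$, so $|P|\ge2$. There are only five indices, so there are exactly two classes, and the lemma follows. ∎

We call $P$ and $Q$ the *sides* of the stress. The next result says that every singularity is given by one or two bilinear equations with a common factor.

**Proposition 3.3.** Let $r\le5$ and let $\bar X\in\mathcal S^{n,r}$ have support $S$. There are $m\ge0$, $d\in\{1,2\}$, and smooth coordinates $(\zeta,\alpha,B,\omega)$ on a neighborhood of $\bar X$ in $\mathcal L_S$, centered at $\bar X$, with $\alpha\in\mathbb R^m$ and $B\in\mathbb R^{m\times d}$, such that locally
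$$\mathcal M_S=\{\zeta=0,\ B^\top\alpha=0\},\qquad \|\zeta\|+\|B^\top\alpha\|=O(\|Y^\top Y-I\|). \tag{3.3}$$

*Proof.* If there is no nonzero stress, take $m=0$ and let $\zeta$ be the defining equations. Otherwise $r\in\{4,5\}$. When $r=4$, the index $5$ is to be ignored below.

*Step 1: labeling.* Let $F$ be the set of rows of $\bar X$ with at least four nonzero entries. Let $y_a\in\mathbb R^F$ be the restriction to $F$ of column $a$ of $Y\in\mathcal L_S$. Bars denote values at $\bar X$.

Call a pair *soft* if it lies in the support of a row outside $F$, and *hard* if it overlaps and is not soft. The equation of a hard pair is $\langle y_a,y_b\rangle=0$. In particular, a pair with $\bar y_a,\bar y_b$ nonzero and parallel is soft. Stresses vanish on soft pairs by Lemma 2.2(i).

For any nonzero stress, the rows meeting both sides are exactly those in $F$, and all pairs joining the two sides are hard. By Lemma 3.2, a side with two elements has parallel, nowhere-zero vectors $\bar y_a$, and so is a soft pair.

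Choose a stress $uv^\top+vu^\top$ with $|P\cup Q|$ maximal, and label it so that $P=\{1,2\}$ and $Q\supseteq\{3,4\}$. If $|Q|=2$ and the index $5$ forms hard pairs with both elements of one side, call that side $P$. If $|Q|=2$ and there is no such side, label so that $25$ and $35$ are not hard.

Put $R=\{c:2c\text{ is hard}\}$. Then $Q\subseteq R\subseteq\{3,4,5\}$, and $1c$ is hard for every $c\in R$. Moreover, $35$ is hard only if $5\in R$.

*Step 2: an independent subsystem.* Let $e(Y)=0$ consist of the normalizations, the soft equations, and the hard equations not involving column $2$. We claim that their gradients at $\bar X$ are independent.

A nontrivial dependency would be a stress whose sides are two soft pairs in $\{1,3,4,5\}$. Since $13$ and $14$ are hard, these pairs are $\{1,5\}$ and $\{3,4\}$. Thus $15$ is soft and $Q=\{3,4\}$. The vector of this stress on $\{3,4\}$ is parallel to $v$, because both are null vectors of $[\bar y_3,\bar y_4]$. A suitable combination of the two stresses then has sides $\{1,2,5\}$ and $\{3,4\}$, contrary to maximality.

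*Step 3: the coordinates.* Write $\bar y_2=\kappa\bar y_1$, and replace the variable $y_2$ by $z=y_2-\kappa y_1$. Both $y_1$ and $z$ range freely in $\mathbb R^F$. Let $C=[y_c]_{c\in R}$. The entries of $C^\top y_1$ are among those of $e$, so $\mathcal M_S$ is defined by $e=0$ and $C^\top z=0$.

The kernel of $\bar C$ contains $v$ and has dimension $d\in\{1,2\}$. Let $V$ be a basis matrix of this kernel, complete it to an invertible matrix $[V_0,V]$, and put $C_0=CV_0$ and $C_1=CV$. The matrix $[\bar y_1,\bar C_0]$ has independent columns. Let $\Xi$ be an orthonormal basis of the orthogonal complement of the columns of $[y_1,C_0]$ in $\mathbb R^F$, depending smoothly on $Y$. Define
$$\zeta=(e,\,C_0^\top z),\qquad \alpha=\Xi^\top z,\qquad B=\Xi^\top C_1.$$
Write $z=\Xi\alpha+ty_1+C_0s$. Multiplying by $C_0^\top$ shows that $s=O(\|\zeta\|)$. Multiplying by $C_1^\top$ then gives
$$C_1^\top z=B^\top\alpha+O(\|\zeta\|).$$
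This proves (3.3). It remains to show that $(\zeta,\alpha,B)$ is a submersion at $\bar X$, so that it can be completed to a coordinate system.

*Step 4: surjectivity.* Dots denote first-order variations at $\bar X$. Since $\bar z=0$ and $\bar C_1=0$, the variation of $C_0^\top z$ is $\bar C_0^\top\dot z$, and
$$\dot\alpha=\bar\Xi^\top\dot z,\qquad \dot B=\bar\Xi^\top\dot C\,V.$$
The following facts give a triangular structure.

- Rescaling a column changes its normalization equation and, to first order, no other component.
- By Lemma 2.2(i), the rows outside $F$ produce arbitrary variations of the soft equations. Apart from these, they affect only the normalizations.
- The variable $z$ produces arbitrary variations of $(C_0^\top z,\alpha)$. It affects neither $\dot B$ nor the hard equations in $e$.
- The hard equations in $e$ are independent by Step 2.

It therefore suffices to find, for each $\xi\perp\bar y_1,\bar C$ and each $\phi\in\mathbb R^d$, a variation within the support that preserves the hard equations in $e$ and has $\dot CV=\xi\phi^\top$.

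If $d=2$, the vectors $\bar y_3,\bar y_4,\bar y_5$ are nonzero and parallel. Each row in $F$ meets $Q$, so they are nowhere zero, and no pair among them is hard. Take $\dot C=\xi w^\top$ with $V^\top w=\phi$.

If $d=1$, we may take $V=v$ and $\phi=1$. Suppose first that $Q=\{3,4\}$. Then $\bar y_3$ is nowhere zero, and we take $\dot y_3=\xi/v_3$. The hard equations in $e$ involving column $3$ are $13$ and possibly $35$. The latter occurs only if $5\in R$, so both are preserved.

Finally, let $d=1$ and $Q=\{3,4,5\}$. The vectors $\bar y_3,\bar y_4,\bar y_5$ are coplanar and pairwise nonparallel. So at most one pair among them is hard, and we may assume that it is $34$. On rows with $\bar y_5(i)\ne0$, set $\dot y_5(i)=\xi_i/v_5$. On the other rows we have $v_3\bar y_3(i)=-v_4\bar y_4(i)\ne0$, and we set
$$\dot y_3(i)=\xi_i/(2v_3),\qquad \dot y_4(i)=\xi_i/(2v_4).$$
This preserves equation $34$ and gives $\dot Cv=\xi$. The vector $\dot C^\top\bar y_1$ is orthogonal to $v$, so it lies in the range of $\bar C^\top$. A suitable $\dot y_1$ therefore restores the equations $13$, $14$, and $15$. ∎

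### 3.3. Global exactness

The equations $B^\top\alpha=0$ admit no Lipschitz error bound when $m\ge1$. We compare an infeasible point with an average of two feasible points instead.

**Lemma 3.4.** Let $r\le5$, let $\bar X$ have support $S$, and suppose that $\bar X$ locally minimizes $f$ on $\mathcal M_S$. Then there is $c>0$ such that
$$f(\bar X)\le f(X)+c\|X_{S^c}\|_1\quad\text{for all }X\in\mathcal S^{n,r}\text{ near }\bar X.$$

*Proof.* Put $\delta=\|X_{S^c}\|_1$, and let $(\zeta,\alpha,B,\omega)$ be the coordinates of $X_S$. By (3.3), both $\|\zeta\|$ and $\eta=\|B^\top\alpha\|$ are $O(\delta)$. Let $\psi$ be the inverse of the coordinate map. Then $\psi(0,\alpha,B,\omega)=X+O(\delta)$. If $\eta=0$, this point lies in $\mathcal M_S$, and (1.5) gives the claim.

Otherwise, put $\xi=\alpha/\|\alpha\|$, $w=B^\top\alpha/\eta$, and
$$Y(t)=\psi(0,\ \alpha+t\xi,\ B-t\xi w^\top,\ \omega).$$
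Since
$$(B-t\xi w^\top)^\top(\alpha+t\xi)=(\|\alpha\|+t)\,(\eta/\|\alpha\|-t)\,w,$$
the point $Y(t)$ lies in $\mathcal M_S$ for $t_-=-\|\alpha\|$ and for $t_+=\eta/\|\alpha\|\le\|B\|$. Both of these points are close to $\bar X$.

Choose convex weights $\theta_\pm$ with $\sum\theta_\pm t_\pm=0$. Then $\sum\theta_\pm t_\pm^2=|t_-t_+|=\eta$. Taylor's formula for $\psi$ gives
$$\Big\|\sum\theta_\pm Y(t_\pm)-X\Big\|=O(\delta),\qquad \sum\theta_\pm\|Y(t_\pm)-X\|^2=O(\delta).$$
Averaging (1.5), we obtain $f(\bar X)\le\sum\theta_\pm f(Y(t_\pm))\le f(X)+O(\delta)$. ∎

**Theorem 3.5.** Let $r\le5$ and let $f$ satisfy Assumption 1.1. Then (1.3) is globally exact for every $\sigma>0$, and (1.4) is globally exact for every binding budget $k$.

*Proof.* By Lemma 2.1, it suffices to show that all global minimizers are tight for large $\lambda$. Suppose that $X_j$ are nontight global minimizers for parameters $\lambda_j\to\infty$. We may assume that $X_j\to\bar X$. Let $S$ be the support of $\bar X$, and put $\delta_j=\|(X_j)_{S^c}\|_1$. The DC objective at $X_j$ is at most the optimal value of the sparse model.

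For (1.3), the entries in $S$ eventually contribute $\sigma|S|$ to the penalty. Passing to the limit shows that $\bar X$ solves (1.1) and that the contribution of the other entries tends to zero. Those entries are therefore eventually smaller than $1/\upsilon_j$.

For (1.4), we have $\Psi_k(X_j)\to0$, and $\bar X$ solves (1.2). Since the budget is binding, $|S|=k$.

In both cases, $\bar X$ minimizes $f$ on $\mathcal M_S$, and $T(X_j)=S$ for large $j$. Lemma 3.4 gives
$$f(X_j)+\lambda_j\delta_j\le f(\bar X)\le f(X_j)+c\,\delta_j.$$
Thus $\delta_j=0$ for large $j$, a contradiction. ∎

**Remark 3.6.** The conclusion for (1.3) extends to any penalty lying between $\Phi_\upsilon$ and $\|\cdot\|_0$. This includes SCAD and MCP, normalized to equal $1$ at entries of modulus at least $1/\upsilon$.

## 4. Failure of the equivalence

### 4.1. Three or more columns

We show that Theorem 3.5 cannot be strengthened to arbitrary budgets or to local minimizers.

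**Theorem 4.1.** Let $r\ge3$ and $n\ge r+2$.

(i) There is a polynomial $f$ such that, for $k=r+6$ and every $\gamma>0$, no global minimizer of (1.4) is feasible for (1.2).

(ii) There are a quadratic $f$ and $\sigma>0$ such that, for all large $\upsilon$, (1.3) has a local minimizer that is not a local minimizer of (1.1).

*Proof.* Put $E=[e_1,\dots,e_r]$, $j=r+1$, and $l=r+2$. Write
$$s=(s_1,s_2,s_3,s_4)=(X_{j1},X_{j3},X_{l2},X_{l3}).$$
For $b\in\mathbb R^4$, let $\Gamma(b)\in\mathcal S^{n,r}$ be obtained by normalizing the orthogonal columns
$$e_1+b_1e_j-b_1b_2e_3,\qquad e_2+b_3e_l-b_3b_4e_3-b_1b_2b_3b_4e_1,\qquad e_3+b_2e_j+b_4e_l,$$
followed by $e_4,\dots,e_r$.

(i) Take $f=f_0+\|X-E\|^8$, where
$$f_0=\sum_{i=2}^4(s_i-s_1^2)^2+X_{13}^2+(X_{23}^2-s_1^2X_{23})-\tfrac1{10}s_1^6.$$
We claim that $f\ge0$ at every feasible point of (1.2). The term $X_{23}^2-s_1^2X_{23}$ is at least $-s_1^4/4$, and $|s_1|\le1$. The claim is therefore immediate if $\|X-E\|\ge1$, if $s_1=0$, or if $s_i\le\frac25s_1^2$ for some $i\ge2$.

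In the remaining case, the $r$ diagonal entries are positive and the four entries $s_i$ are nonzero. So $X$ has at most two further nonzero entries. Columns $1$ and $3$ meet in row $j$, so they must meet in a second row. The same holds for columns $2$ and $3$, which meet in row $l$.

Suppose that the second common row of columns $1$ and $3$ is not $1$, $3$, or $l$. It then uses both spare entries. It must also serve columns $2$ and $3$, so it is row $2$. Columns $1$ and $2$ then meet in exactly one row, which is impossible. By this argument and its symmetric version, one spare position is among $(1,3),(3,1),(l,1)$, and the other is among $(2,3),(3,2),(j,2)$.

The choice $(l,1),(j,2)$ would give three nonzero orthogonal vectors in $\mathbb R^2$. Any other choice involving $(l,1)$ or $(j,2)$, and also the choice $(3,1),(3,2)$, makes columns $1$ and $2$ meet in exactly one row. Two possibilities remain.

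- Position $(2,3)$ is used. Then $X_{23}=-s_3s_4/X_{22}\le-\frac4{25}s_1^4$.
- Positions $(1,3)$ and $(3,2)$ are used. Then $X_{23}=0$ and $X_{13}^2\ge s_1^2s_2^2\ge\frac4{25}s_1^6$.

Both give $f_0\ge0$, which proves the claim.

On the other hand, at $\Gamma(t,t^2,t^2,t^2)$ we have $f=-t^6/10+O(t^8)$ and $\Psi_k\le|t|^7$. So the optimal value of (1.4) is negative for every $\gamma$, and (i) follows.

(ii) Take $f=\|s\|^2-\frac4{15}(s_1+s_2+s_3+s_4)^2$. As a form in $s$, it satisfies $f\ge-\|s\|^2/15$ and is positive definite on each coordinate hyperplane.

Let $T_0$ consist of the diagonal, the four positions of $s$, and $(3,1),(3,2)$. Put $\tau=\|X_{T_0^c}\|_1$. Let $X$ minimize $f+\lambda\tau$ over the points of $\mathcal S^{n,r}$ with $\|X-E\|\le1/2$. Below, $\lambda$ is large and the implied constants are independent of $\lambda$.

Comparison with $\Gamma(t,t,t,t)$ at $t^2=1/(8\lambda)$ gives $f+\lambda\tau\le-c/\lambda$ for some $c>0$. Consequently,
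$$\|s\|^2\ge15c/\lambda,\qquad \tau\le\|s\|^2/(15\lambda),\qquad |s_i|\asymp\|s\|\quad(i=1,\dots,4).$$
Orthogonality of the first three columns gives
$$X_{31}X_{33}+s_1s_2=O(\tau),\qquad X_{32}X_{33}+s_3s_4=O(\tau),\qquad X_{31}X_{32}=O(\tau).$$
Hence $|X_{31}|\asymp|X_{32}|\asymp\|s\|^2$, and $\tau$ is at least a constant multiple of $\|s\|^4$. It follows that $\|s\|^2\asymp\lambda^{-1}$, that $\tau\asymp\lambda^{-2}$, and that $X\to E$.

Fix a sufficiently small $\sigma>0$ and put $\lambda=\sigma\upsilon$. For large $\upsilon$, the entries in $T_0$ exceed $1/\upsilon$ in modulus and all others are smaller than $1/\upsilon$. Near $X$, the objective of (1.3) equals $f+\lambda\tau+\sigma|T_0|$. Thus $X$ is a local minimizer of (1.3).

Next let $\tau'$ be the $\ell_1$-norm of the entries outside $T_0\cup\{(1,2),(2,1)\}$, and suppose that $\tau'>0$. Zeroing these entries perturbs the equation of the pair $12$ by $O(\|s\|\tau')$, and the other equations by $O(\tau')$. Restore feasibility by adjusting the diagonal, $X_{31}$, $X_{32}$, and $X_{12}$. The Jacobian for these variables is within $O(\|s\|)$ of a fixed invertible diagonal matrix, so $X_{12}$ changes by $O(\|s\|\tau')$. This decreases $\tau$ and leaves $f$ unchanged, a contradiction. Hence $\tau'=0$.

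Finally, multiply the entries of $s$ by $\rho$, the entries $X_{31},X_{32}$ by $\rho^2$, and the entries $X_{12},X_{21}$ by $\rho^4$, and normalize the columns. This defines a curve in $\mathcal S^{n,r}$ with constant support. At $\rho=1$, the derivative of $f$ along it is $2f(X)+O(\|s\|^4)<0$. So $X$ is not a local minimizer of (1.1). ∎

### 4.2. Six or more columns

With six columns, a whole sparsity pattern can carry flexes that no motion within the pattern realizes. Let
$$U(\theta,\phi)=\begin{pmatrix}1&0&0\\0&\cos\theta&-\sin\theta\\0&\sin\theta&\cos\theta\end{pmatrix}\begin{pmatrix}\cos\phi&-\sin\phi&0\\ \sin\phi&\cos\phi&0\\0&0&1\end{pmatrix},$$
and put $U_0=U(\pi/4,\pi/4)$. The only zero entry of $U_0$ is in position $(1,3)$.

For $r\ge6$ and $n\ge39r+14$, let $\bar X$ have the following rows, padded with zero rows:

1. the three rows of $\frac13[U_0,\,U_0,\,0]$;
2. the row $\frac13(e_a-e_b)^\top$ for each $ab\in\{14,25,36\}$;
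3. the two rows $\frac13(e_a\pm e_b)^\top$ for each $ab\in\{16,26,34,35\}$;
4. for each column $a$, $39$ equal rows that are positive multiples of $e_a^\top$, scaled so that column $a$ has norm one.

The first three groups contribute at most $6/9$ to each squared column norm, and the columns are orthogonal. So $\bar X\in\mathcal S^{n,r}$. Its support $S$ has $k=39r+38$ elements.

**Lemma 4.2.** For a sufficiently small open ball $\mathcal B$ about $\bar X$, the set $\mathcal V=\mathcal M_S\cap\mathcal B$ is a smooth manifold. At each of its points, the space of flexes has dimension greater than $\dim\mathcal V$.

*Proof.* The pairs $12,13,23,45,46,56,15,24$ overlap only in the first three rows. The equations of the first six pairs say that the top $3\times6$ block is
$$[\,U(\theta,\phi)D_1,\ U(\theta',\phi')D_2\,],$$
with $D_1,D_2$ positive diagonal and all four angles near $\pi/4$. Put $\delta=\theta'-\theta$. The equations of the pairs $15$ and $24$ become
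$$\cos\phi\sin\phi'=\sin\phi\cos\phi'\cos\delta,\qquad \sin\phi\cos\phi'=\cos\phi\sin\phi'\cos\delta. \tag{4.1}$$
They imply $\cos^2\delta=1$. So they are locally equivalent to $\delta=0$ and $\phi'=\phi$, and the admissible top blocks form a smooth manifold.

For each of the other seven overlapping pairs, select one entry in one of its rows from group 2 or 3. For each normalization, select one entry from group 4. The Jacobian of these remaining equations with respect to the selected entries is triangular and invertible. Hence $\mathcal V$ is a smooth manifold.

At $\delta=0$, the derivatives of (4.1) with respect to $\delta$ vanish. So at each point of $\mathcal V$ we may vary $\theta'$ alone in the top block and solve the remaining linearized equations for the selected entries. This gives a flex with $\dot\delta=1$. It is not tangent to $\mathcal V$, whereas every tangent vector of $\mathcal V$ is a flex. ∎

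**Theorem 4.3.** Let $r\ge6$, $n\ge39r+14$, $k=39r+38$, and $\Sigma_0=I+\bar X\bar X^\top$. There are $\sigma>0$, a neighborhood $\mathcal U$ of $\Sigma_0$ in the symmetric matrices, and a closed null set $\mathcal Z$ such that the following hold for $f=f_\Sigma$ and every $\Sigma\in\mathcal U\setminus\mathcal Z$.

(i) Problems (1.1) and (1.2) have the same global minimizers, and the budget $k$ is binding.

(ii) For every $\lambda>0$, each DC model has a strictly smaller optimal value than its sparse model. For large $\lambda$, the gap is at least $c/\lambda$, where $c>0$ is independent of $\lambda$.

(iii) Let $X^\star$ be a global minimizer of the sparse models. Let $\mathcal R$ be any locally Lipschitz penalty that is constant near $X^\star$ on matrices with the same support. Then $X^\star$ is not a local minimizer of $f+\mathcal R$ on $\mathcal S^{n,r}$. Moreover, $X^\star$ is not a Riemannian critical point of (1.4) for any $\gamma$, or of (1.3) for any large $\upsilon$.

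In particular, neither DC model is globally exact.

*Proof.* The minimizers of $f_{\Sigma_0}$ on $\mathcal S^{n,r}$ are the matrices $\bar XQ$ with $Q$ orthogonal. If $Q$ is not a signed permutation, the rows of group 4 give
$$\|\bar XQ\|_0\ge39(r+1)>k.$$
So for $\Sigma_0$, the minimizers of (1.2) are the signed column permutations of $\bar X$.

By compactness, the minimum of $f_{\Sigma_0}$ over $\{\|X\|_0\le k-1\}$ exceeds $f_{\Sigma_0}(\bar X)$ by some $\beta>0$. Fix $0<\sigma<\beta/k$. For $\Sigma$ near $\Sigma_0$, all minimizers of (1.1) and (1.2) then have exactly $k$ nonzero entries. This proves (i). By compactness again, after shrinking $\mathcal U$, each minimizer lies in $\mathcal V$ up to a signed column permutation.

Consider the semialgebraic set
$$\mathcal K=\{(X,\Sigma):X\in\mathcal V,\ \langle\Sigma,DX^\top+XD^\top\rangle=0\text{ for all flexes }D\text{ of }X\}.$$
The map $D\mapsto DX^\top+XD^\top$ is injective on flexes. Indeed, if the image vanishes, then $D=X\Omega$ with $\Omega$ skew-symmetric. The rows of group 4 force $\Omega$ to be diagonal, hence zero.

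By Lemma 4.2, each fiber of $\mathcal K$ over $\mathcal V$ therefore has codimension greater than $\dim\mathcal V$. Thus $\dim\mathcal K<n(n+1)/2$. Projections and closures do not increase semialgebraic dimension [3, Section 2.8]. So the closure $\mathcal Z$ of the projection of $\mathcal K$ to the $\Sigma$-coordinate is a null set.

Let $\Sigma\in\mathcal U\setminus\mathcal Z$, and let $X^\star\in\mathcal V$ be a minimizer. It has a flex $D$ with $\langle\nabla f(X^\star),D\rangle=-1$. Since $D$ is tangent to $\mathcal S^{n,r}$, there is a curve $X(t)=X^\star+tD+O(t^2)$ in $\mathcal S^{n,r}$. Along it,
$$f(X(t))=f(X^\star)-t+O(t^2),\qquad \|X(t)_{S^c}\|_1=O(t^2). \tag{4.2}$$
We have $\Psi_k(Y)\le\|Y_{S^c}\|_1$ and $\Phi_\upsilon(Y)\le k+\upsilon\|Y_{S^c}\|_1$. So each DC objective at $X(t)$ is at most the sparse optimal value plus $-t+O((1+\lambda)t^2)$. This proves (ii).

Equation (4.2) also gives $\mathcal R(X(t))=\mathcal R(X^\star)+O(t^2)$, which proves the first claim of (iii).

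For the second claim, write the penalty as $h-g$, with $h=\lambda\|\cdot\|_1$ and $g$ convex. In the sense of [11], $X^\star$ is critical if $\nabla f(X^\star)+W$ is normal to $\mathcal S^{n,r}$ for some $W\in\partial h(X^\star)-\partial g(X^\star)$. Every such $W$ vanishes on $S$. For (1.4), this holds because $|S|=k$. For (1.3), it holds once the entries of $X^\star$ in $S$ exceed $1/\upsilon$ in modulus. Criticality would then give $\langle\nabla f(X^\star),D\rangle=0$, a contradiction. ∎

**Remark 4.4.** The failure occurs in a standard spiked covariance model. The sample covariance of $m\ge n$ centered Gaussian observations with covariance $\Sigma_0$ has a density and converges to $\Sigma_0$. It therefore lies in $\mathcal U\setminus\mathcal Z$ with probability tending to one as $m\to\infty$. For such data, a method whose limit points are critical points of (1.4), or of (1.3) with large $\upsilon$, cannot converge to the sparse optimum.

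## 5. Exactness for SPCA with any number of components

For $r\ge6$, exactness depends on the data. For a set $I$ of rows, let $X_I$ be the corresponding submatrix and put $s(X_I)=\min_{\|w\|=1}\|X_Iw\|$. Define
$$\mu(X)=\min_{I}\ \max\{s(X_I),\,s(X_{I^c})\}.$$
This is the constant in the strong complement property from phase retrieval [1]. On $\mathcal S^{n,r}$ it is at most $1$. It is $1$-Lipschitz in $X$ and invariant under right multiplication by orthogonal matrices. Lower bounds for Gaussian frames are given in [1].

**Theorem 5.1.** Let $\Sigma\succeq0$ have eigenvalues $\nu_1\ge\dots\ge\nu_n$ with $\nu_r>\nu_{r+1}$. Let $U\in\mathcal S^{n,r}$ span the leading eigenspace, and suppose that $\mu=\mu(U)>0$. Let $\Delta$ be the optimal value of (1.1) or (1.2), with $f=f_\Sigma$, minus $f_\Sigma(U)$. If
$$\Delta\le(\nu_r-\nu_{r+1})\mu^2/8\qquad\text{and}\qquad\lambda>6\nu_1/\mu,$$
then the corresponding DC model has the same global minimizers as the sparse model.

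*Proof.* Let $X$ be a global minimizer of the DC model, and put $\tau=\|X_{T^c}\|_1$. Then
$$f_\Sigma(X)-f_\Sigma(U)+\lambda\tau\le\Delta,$$
and in particular $\tau<\mu/2$. The standard curvature inequality [14] gives
$$f_\Sigma(X)-f_\Sigma(U)\ge(\nu_r-\nu_{r+1})(r-\|U^\top X\|^2)\ge\tfrac12(\nu_r-\nu_{r+1})\min_{Q^\top Q=I}\|X-UQ\|^2.$$
Hence $\mu(X)\ge\mu/2$.

By Lemma 2.1(i), there are a symmetric $\Lambda$ and a matrix $W$ such that
$$-2\Sigma X+\lambda W=X\Lambda,$$
where $W$ vanishes on $T$ and has modulus one at the nonzero entries of $X$ outside $T$.

Fix a column $a$, and let $I=\{i:(i,a)\in T\}$. Since $\|X_{I^c}e_a\|\le\tau<\mu/2$, we must have $s(X_I)\ge\mu/2$. The rows $I$ of the stationarity equation then give $\|\Lambda e_a\|\le4\nu_1/\mu$. A nonzero entry of column $a$ outside $T$ would imply
$$\lambda\le2\nu_1+4\nu_1/\mu\le6\nu_1/\mu,$$
a contradiction. So $X$ is tight, and Lemma 2.1(ii) applies. ∎

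## 6. Conclusions

We have determined for which $r$ the two DC models are exact on the Stiefel manifold. The sphere theory of [11] extends in full only to $r=2$. Equivalence of global minimizers extends to $r=5$, under a binding budget in the constrained case. From $r=6$ on, it fails for SPCA on an open set of data, so exactness requires a condition on the data, such as that of Theorem 5.1.

For $3\le r\le5$, our proof gives a finite penalty parameter but no explicit value. It also remains open whether (1.4) is exact in this range for the SPCA objective with a nonbinding budget.
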